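\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\par}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{{\cal O}}
\newcommand{\SL}{{\rm SL}(2,\mathbb{C})}
\begin{document}
\title{A Short Proof of the Isomonodromy Limits $P_6\to P_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Kitaev's theorems on the limit $P_6\to P_5$ along a sequence of Schlesinger
transformations. We start from the limiting linear ODE and replace $e^x$ by
$(1-\eps x)^{-1/\eps}$ in its Stokes relations. This is an $\Oh(\eps)$ perturbation of a
Riemann--Hilbert problem, and the perturbed problem is exactly the inverse monodromy problem for
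$P_6$. Both limits, their error terms, and the extension to Garnier systems follow. Neither
hypergeometric functions nor a matching of asymptotic expansions are needed.
\vspace{12pt}\\
{\bf Short title}: Isomonodromy Limits
\end{abstract}

\section{Prelude}
Kitaev's work \cite{K} circulated as a preprint from 1994 and was published in 2006. It has since
been applied to random matrices \cite{KW}. Its main result has two versions, Theorems~5.1 and~6.1
in the numbering of the arXiv text, and Corollary~6.1 extends the second version to any number of
singular points. All three are proved below under the same numbers, with the error terms announced
in \cite{K} and with fewer hypotheses. No result of \cite{K} is used.

One normalization in Theorem~5.1 of \cite{K} has to be amended. The monodromy matrices printed
there belong to a neighbor of the canonical solution $\Psi_5^0$, and in general cannot belong to
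$\Psi_5^0$ itself. The Appendix explains this and shows that all the printed constants are then
correct.

\section{Introduction}
Consider a Fuchsian $2\times2$ system with singular points $0$, $t_6$, $1$, $\infty$. Keep its
monodromy matrices fixed, shift two of its formal monodromies by $-2n$ and $2n$, and let $t_6$
decrease like $1/n$. The points $0$ and $t_6$ then form what is called in \cite{K} an isomonodromy
cluster. The problem is to show that the corresponding solutions of the sixth Painlev\'e system
$P_6$ are described, as $n\to+\infty$, by a solution of the fifth one, $P_5$, and to find the
monodromy data of that solution.

Kitaev solved this problem by developing the method of Jimbo \cite{J}. He approximates the
$\Psi$-function by a hypergeometric matrix in one part of the plane and by the $\Psi$-function of
$P_5$ in another. The two are matched in an $n$-dependent annulus, using large-parameter
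asymptotics of the Gauss function and of its connection matrices. This solves the direct monodromy
problem asymptotically. A separate justification scheme \cite{K4} then gives the statement about
the inverse problem. The calculation is carried out once for each limit.

Confluence has also been studied for general linear systems. Glutsyuk \cite{G} obtained Stokes
matrices as limits of transition matrices between the merging points. Horrobin \cite{H} used
Glutsyuk's theorem for the linear systems of $P_6$ and $P_5$; see also \cite{HM}. Lambert and
Rousseau \cite{LR} introduced unfolded Stokes matrices. For $2\times2$ systems they use a mixed
basis, made of one monodromy eigenvector at each merging point, and compare it with the solution of
a diagonal model system. They also prove that prescribed unfolded Stokes matrices are realized by a
local system. Klime\v{s} \cite{Kl} used this theory to relate the monodromy manifolds of $P_6$ and
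$P_5$. For $P_3(D_6)\to P_3(D_8)$, Barhoumi, Lisovyy, Miller and Prokhorov \cite{BLMP} proved the
convergence of B\"acklund iterates by a Riemann--Hilbert analysis with confluent hypergeometric and
Bessel parametrices.

Of these works, the realization theorem of \cite{LR} is the closest to our argument. The mixed
basis and the diagonal model are ideas of that theory, although we need none of its theorems. The
solution of a small-norm Riemann--Hilbert problem by iteration is standard \cite{D}. What we add is
that, in the mixed basis, {\it the limiting $\Psi$-function supplies a parametrix on the whole
plane, including both merging points}. The two monodromy matrices are triangular in this basis and
do not depend on $n$. So the Stokes multipliers can be read off in advance, and $n$ enters only
through the scalar function $(1-\eps x)^{1/\eps}$, with $\eps\sim1/(2n)$. Its convergence to
$e^{-x}$ is the only limit we have to study.

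The paper is organized as follows. Section~\ref{sec:data} fixes the notation and lists the standard
facts we use. Section~\ref{sec:split} contains all the analysis. In Sections~\ref{sec:first}
and~\ref{sec:second} the two limits are deduced by changes of variable and linear algebra. The
Appendix compares our constants with those of \cite{K}.

\section{Monodromy Data for $P_6$ and $P_5$}\label{sec:data}
The material of this section is taken from \cite{JMU,JM}, in the notation of \cite{K}. We write
$\sigma_3={\rm diag}(1,-1)$, and $\sigma_+$, $\sigma_-$ for the matrix units in the positions
$(1,2)$, $(2,1)$.

The linear ODE associated with $P_6$ is
\begin{equation}\label{eq:lin6}
\frac{d\Psi_6}{d\lambda_6}=\left(\frac{A_{06}}{\lambda_6}+\frac{A_{t6}}{\lambda_6-t_6}
+\frac{A_{16}}{\lambda_6-1}\right)\Psi_6,\qquad
A_{06}+A_{t6}+A_{16}=-\frac{\Theta_{\infty6}}2\sigma_3,
\end{equation}
where all four formal monodromies $\Theta_{\nu6}$ lie in $\mathbb C\setminus\mathbb Z$ and
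\begin{equation}\label{eq:par6}
A_{\nu6}=R_{\nu6}\frac{\Theta_{\nu6}}2\sigma_3R_{\nu6}^{-1}=
\begin{pmatrix}z_{\nu6}+\Theta_{\nu6}/2&-u_{\nu6}z_{\nu6}\\
(z_{\nu6}+\Theta_{\nu6})/u_{\nu6}&-z_{\nu6}-\Theta_{\nu6}/2\end{pmatrix}.
\end{equation}
Thus $(u_{\nu6},1)^T$ is an eigenvector for $\Theta_{\nu6}/2$. The matrix $R_{\nu6}\in\SL$ is
defined up to a right diagonal factor. Its choice is recorded by a parameter $s_{\nu6}$, with
$(R_{\nu6})_{11}=1/(\Theta_{\nu6}s_{\nu6})$.

We normalize $\Psi_6=(I+\Oh(1/\lambda_6))\lambda_6^{-\Theta_{\infty6}\sigma_3/2}$ for
$0<\arg\lambda_6<\pi$. For $t_6\in(0,1)$, take simple positive loops which approach the singular
points from the upper half-plane. Along them $\Psi_6\to\Psi_6M_{\nu6}$, where
$$
M_{\infty6}M_{16}M_{t6}M_{06}=I,\qquad M_{\infty6}=e^{\pi i\Theta_{\infty6}\sigma_3},
$$
and $M_{\nu6}$ has eigenvalues $e^{\pm\pi i\Theta_{\nu6}}$. We denote such a set of matrices by
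$\mu_6$. For complex $t_6$, and for complex $t_5$ below, the loops are deformed continuously.

The inverse monodromy problem is to recover Equation~(\ref{eq:lin6}) from $\mu_6$, the
$\Theta_{\nu6}$, and $t_6$. It has at most one solution, since the ratio of two $\Psi_6$-functions
with the same data is entire and tends to $I$. An elementary Schlesinger transformation shifts two
of the $\Theta_{\nu6}$ by $\pm1$ and changes only the signs of the two corresponding monodromy
matrices. Hence its $2n$-th iterate, whenever defined, is {\it the solution of the inverse problem
with the same $\mu_6$ and with two formal monodromies shifted by $\pm2n$}. This is the solution we
shall construct.

The linear ODE associated with $P_5$ is
\begin{equation}\label{eq:lin5}
\frac{d\Psi_5}{d\lambda_5}=\left(\frac{t_5}2\sigma_3+\sum_\nu\frac{A_{\nu5}}{\lambda_5-\nu}\right)\Psi_5,
\qquad{\rm diag}\sum_\nu A_{\nu5}=-\frac\theta2\sigma_3,\qquad\theta\equiv\Theta_{\infty5},
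\end{equation}
where $t_5\ne0$ and $A_{\nu5}$ has eigenvalues $\pm\Theta_{\nu5}/2$, $\Theta_{\nu5}\notin\mathbb Z$.
For $P_5$ itself $\nu=0,1$, but we allow any finite set of poles containing $0$. Put
$$
x=t_5\lambda_5,\qquad J=\frac\theta2\sigma_3+\sum_\nu A_{\nu5}.
$$
The canonical solutions $\Psi_5^k\in\SL$ are defined by
\begin{equation}\label{eq:canon}
\Psi_5^k=Y^k(x)\,e^{x\sigma_3/2}\lambda_5^{-\theta\sigma_3/2},\qquad Y^k(x)=I+\Oh(1/x),
\end{equation}
as $x\to\infty$ in closed subsectors of $-\frac{3\pi}2+\pi k<\arg x<\frac\pi2+\pi k$. We use
$\Psi_5^0$ in the lower half of the $x$-plane and $\Psi_5^1$ in the upper half. To the right and to
the left of all the poles they satisfy, respectively,
\begin{equation}\label{eq:stokes}
\Psi_5^1=\Psi_5^0S_0,\qquad\Psi_5^0=\Psi_5^1S_1e^{\pi i\theta\sigma_3},
\end{equation}
with the Stokes matrices $S_0=I+s_0\sigma_-$ and $S_1=I+s_1\sigma_+$.

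Let $\mu_5=\{M_{\nu5}\}$ be the monodromy matrices of $\Psi_5^0$ for loops coming from below. Let
$\tilde\mu_5=\{\tilde M_{\nu5}\}$ be those of $\Psi_5^1$ for loops coming from above. For $P_5$,
\begin{equation}\label{eq:cyc5}
\begin{aligned}
M_{05}M_{15}M_{\infty5}&=I,&\qquad M_{\infty5}&=S_0S_1e^{\pi i\theta\sigma_3},\\
\tilde M_{\infty5}\tilde M_{15}\tilde M_{05}&=I,&\tilde M_{\infty5}&=S_1e^{\pi i\theta\sigma_3}S_0.
\end{aligned}
\end{equation}
Each of $M_{\infty5}$ and $\tilde M_{\infty5}$ determines $S_0$ and $S_1$.

If the inverse problem for Equation~(\ref{eq:lin5}) is solvable at some $t_5$, then it is solvable
in a small disc around that point \cite{JMU}. In this disc $A_{\nu5}$ and $\Psi_5^k$ are holomorphic
in $t_5$, Asymptotics~(\ref{eq:canon}) are uniform, and, at fixed $\lambda_5$,
\begin{equation}\label{eq:t5}
\frac{\partial\Psi_5^k}{\partial t_5}=\left(\frac{\lambda_5}2\sigma_3+\frac J{t_5}\right)\Psi_5^k.
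\end{equation}

Finally, the $P_5$-function $y_5$ and its companions $u_5$, $z_5$ are defined by
$$
A_{05}=\begin{pmatrix}z_5+\frac{\Theta_{05}}2&-u_5(z_5+\Theta_{05})\\
z_5/u_5&-z_5-\frac{\Theta_{05}}2\end{pmatrix},\quad
A_{15}=\begin{pmatrix}-z_5-\frac{\Theta_{05}+\theta}2&u_5y_5\zeta_-\\
-\zeta_+/(u_5y_5)&z_5+\frac{\Theta_{05}+\theta}2\end{pmatrix},
$$
where $\zeta_\pm=z_5+(\Theta_{05}\pm\Theta_{15}+\theta)/2$. In these terms
\begin{equation}\label{eq:J}
J=\begin{pmatrix}0&-u_5b_5\\a_5/u_5&0\end{pmatrix},\qquad
a_5=z_5-\frac{\zeta_+}{y_5},\qquad b_5=z_5+\Theta_{05}-y_5\zeta_-.
\end{equation}

\section{Splitting of the Irregular Singularity}\label{sec:split}
For the rest of the paper fix $\Theta_6\in\mathbb C$ with $\Theta_6,\ \theta-\Theta_6\notin\mathbb Z$,
and put
$$
N=\frac1\eps=2n-\Theta_6,\qquad p=e^{\pi i\Theta_6}=e^{-\pi iN},\qquad
q=e^{\pi i(\theta-\Theta_6)}=e^{\pi i(N+\theta)}.
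$$
The numbers $p$ and $q$ do not depend on the integer $n$, and $p^2,q^2\ne1$.

Take an isomonodromic family of Equations~(\ref{eq:lin5}), with $t_5$ in a small disc. All the
points $N$ lie on one horizontal line $L$ of the $x$-plane. Fix an open disc $D$, centered at
$L\cap i\mathbb R$, which contains all the poles $\nu t_5$. The set $L\setminus D$ consists of a
right ray $L_0$ and a left ray $L_1$. The contour $\Sigma=\partial D\cup L_0\cup L_1$ divides the
plane into $D$, a lower domain $\Omega^0$, and an upper domain $\Omega^1$; see Figure~\ref{fig}.
For large $n$ the cut $\Lambda=N+[0,+\infty)$ is a part of $L_0$.

\begin{figure}[ht]
\begin{center}
\begin{picture}(280,64)
\put(130,32){\circle{40}}
\put(126,29){$D$}
\put(150,32){\vector(1,0){125}}
\put(110,32){\vector(-1,0){105}}
\put(220,32){\circle*{3}}
\put(215,19){$N$}
\put(245,37){$\Lambda$}
\put(178,37){$L_0$}
\put(45,37){$L_1$}
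\put(88,54){$\Omega^1$}
\put(88,3){$\Omega^0$}
\end{picture}
\end{center}
\caption{The contour $\Sigma$, which is independent of $n$}\label{fig}
\end{figure}

Powers of $1-\eps x$ are defined off $\Lambda$ by the logarithm which vanishes at $x=0$. In
$\Omega^k$, with $\arg\lambda_5$ as in (\ref{eq:canon}), put
$$
E=(1-\eps x)^{-N\sigma_3/2}\lambda_5^{-\theta\sigma_3/2}.
$$

\begin{theorem}\label{th:split}
For all large $n$ there is a function $F:\mathbb C\setminus\Lambda\to\SL$, holomorphic in $x$ and
$t_5$, with the following properties.

{\rm1.} Uniformly in $t_5$ and in $|x|^2\le|N|$,
\begin{equation}\label{eq:F}
F(x)=I+\Oh\big(\eps(1+|x|^2)\big).
\end{equation}

{\rm2.} The functions $\Phi^k=F\Psi_5^k$, $k=0,1$, solve a Fuchsian system
\begin{equation}\label{eq:fuchs}
\frac{d\Phi}{dx}=\left(\frac B{x-N}+\sum_\nu\frac{B_\nu}{x-\nu t_5}\right)\Phi,\qquad
B+\sum_\nu B_\nu=-\frac{N+\theta}2\sigma_3,
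\end{equation}
where $B_\nu=F(\nu t_5)A_{\nu5}F(\nu t_5)^{-1}$ and $B$ has eigenvalues $\pm N/2$.

{\rm3.} Along loops which avoid $\Lambda$, the monodromy of $\Phi^k$ is that of $\Psi_5^k$. Along
the positive loops which approach $N$ and $\infty$ through $\Omega^k$, it is, respectively,
\begin{align}
k=0:&\qquad S_0p^{\sigma_3},\qquad p^{-\sigma_3}S_1e^{\pi i\theta\sigma_3};\label{eq:mon0}\\
k=1:&\qquad p^{\sigma_3}S_0,\qquad S_1q^{\sigma_3}.\label{eq:mon1}
\end{align}

{\rm4.} Let $U$ be the upper unipotent matrix with $S_1q^{\sigma_3}=Uq^{\sigma_3}U^{-1}$. For fixed
$n$, we have $\Phi^1U=(I+\Oh(1/x))E$ as $x\to\infty$ in $\Omega^1$.
\end{theorem}

\begin{remark}\label{rem:cauchy}{\rm
The proof uses the following classical properties of the Cauchy integral
${\cal C}f(x)=\frac1{2\pi i}\int_\Sigma\frac{f(s)\,ds}{s-x}$, $f\in L^2(\Sigma)$; see \cite{D,L}.
Its boundary values ${\cal C}_+f$ and ${\cal C}_-f$, from the left and from the right, define
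bounded operators on $L^2(\Sigma)$, and ${\cal C}_+f-{\cal C}_-f=f$. Away from the two junction
points of $\Sigma$ these values are attained locally in $L^2$, so Morera's theorem can be applied
across $\Sigma$.
}\end{remark}

\begin{proof}
{\bf 1. The jump matrix.} Put $w=(1-\eps x)^N$ and $g=-\frac12\big(x+N\ln(1-\eps x)\big)$, so that
$e^{-2g}=e^xw$. We look for $F$ in the form $F=XQ$, where
$$
Q=I\ \text{ in }D,\qquad
Q=\Psi_5^ke^{g\sigma_3}(\Psi_5^k)^{-1}=Y^ke^{g\sigma_3}(Y^k)^{-1}\ \text{ in }\Omega^k.
$$
This means that
\begin{equation}\label{eq:ansatz}
\Phi^k=X\Psi_5^ke^{g\sigma_3}=XY^kE\qquad\text{in }\Omega^k.
\end{equation}
Orient $\partial D$ counterclockwise and both rays outwards. The function $F$ has no jump on
$\Sigma\setminus\Lambda$ if $X_+=X_-V$ there, with $V=Q_-Q_+^{-1}$. By Equations~(\ref{eq:stokes}),
on $L_k\setminus\Lambda$ we have
$V=\Psi_5^ke^{g\sigma_3}S_ke^{-g\sigma_3}S_k^{-1}(\Psi_5^k)^{-1}$. Therefore
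\begin{equation}\label{eq:V}
V-I=\begin{cases}
Y^k(e^{g\sigma_3}-I)(Y^k)^{-1}&\text{on }\partial D\cap\partial\Omega^k,\\
s_0\lambda_5^{\theta}\,(w-e^{-x})\,Y^0\sigma_-(Y^0)^{-1}&\text{on }L_0\setminus\Lambda,\\
s_1\lambda_5^{-\theta}\,(w^{-1}-e^{x})\,Y^1\sigma_+(Y^1)^{-1}&\text{on }L_1.
\end{cases}
\end{equation}
On $\Lambda$ we {\it define} $V$ by the second line with $w$ replaced by $0$, that is,
$V=\Psi_5^0S_0^{-1}(\Psi_5^0)^{-1}$.

We claim that
\begin{equation}\label{eq:small}
V-I=\Oh(\eps/x)\qquad\text{uniformly on }\Sigma.
\end{equation}
The matrices $(Y^k)^{\pm1}$ are bounded in the closure of $\Omega^k$. If $|x|^2\le|N|$, then
$g=\Oh(\eps x^2)$. This settles $\partial D$, and shows that the two scalar differences in
(\ref{eq:V}) are $\Oh(\eps x^2e^{-|{\rm Re}\,x|})$.

If $|x|^2>|N|$, then $|x|^{-2}<|\eps|$. So it suffices to bound each term of these differences by
$\Oh(|x|^{-\kappa})$, where $\kappa=|\theta|+3$. This is clear for the exponentials. Put
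$\xi={\rm Re}\,x$ and $\rho={\rm Re}\,N$. On $L$ we have $1-\eps x=(\rho/N)(1-\xi/\rho)$, and
$N\ln(\rho/N)$ is bounded. Hence, for $\rho\ge\kappa$,
\begin{align*}
|w|&\le{\rm const}\,(1-\xi/\rho)^\rho\le{\rm const}\;e^{-\xi}&&\text{on }L_0\setminus\Lambda,\\
|w|^{-1}&\le{\rm const}\,(1+|\xi|/\rho)^{-\rho}\le{\rm const}\,(1+|\xi|/\kappa)^{-\kappa}&&\text{on }L_1.
\end{align*}
This proves (\ref{eq:small}).

\medskip
{\bf 2. The function $X$.} By (\ref{eq:small}), the norms of $V-I$ in $L^2(\Sigma)$ and
$L^\infty(\Sigma)$ are $\Oh(\eps)$. For large $n$ the equation $f=(I+{\cal C}_-f)(V-I)$ is therefore
solved by iteration. Its solution is holomorphic in $t_5$, and $\|f\|_{L^2}=\Oh(\eps)$. The function
$X=I+{\cal C}f$ satisfies $X_+=X_-V$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:X}
X(x)=I+\Oh\big(\eps\,{\rm dist}(x,\Sigma)^{-1/2}\big).
\end{equation}
Thus, for $x_*\in L$, the mean of $|X-I|$ over the circle $|x-x_*|=r$ is $\Oh(r^{-1/2})$, both as
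$r\to0$ and as $r\to\infty$. Cauchy's formula for Laurent coefficients now gives the following
rule, in which $n$ is fixed.
\begin{itemize}
\item[$(*)$] A single-valued holomorphic function of the form $X\cdot\Oh(1)$ in a punctured
neighborhood of $x_*$ is holomorphic at $x_*$. One of the form $X\cdot(I+o(1))$ in a punctured
neighborhood of $\infty$ equals $I+\Oh(1/x)$.
\end{itemize}
By Morera's theorem, and by $(*)$ at the two junction points, $F=XQ$ is holomorphic off $\Lambda$.
For $|x|\le|N|^{1/2}+1$ the matrix $Q$ is bounded and $Q=I+\Oh(\eps x^2)$. Averaging $F$ over unit
discs and using (\ref{eq:X}), we obtain (\ref{eq:F}).

\medskip
{\bf 3. Monodromy.} Since $F$ is single-valued off $\Lambda$, the first assertion of Item~3 holds,
and the $\Phi^k$ inherit Relations~(\ref{eq:stokes}) there. On $\Lambda$ our choice of $V$ gives
$X_+\Psi_5^1=X_-\Psi_5^0$, while $g_--g_+=-\pi iN$. By (\ref{eq:ansatz}) we thus have
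$$
\Phi^1=\Phi^0S_0\ \text{ on }L_0\setminus\Lambda,\qquad
\Phi^0=\Phi^1p^{\sigma_3}\ \text{ on }\Lambda,\qquad
\Phi^0=\Phi^1S_1e^{\pi i\theta\sigma_3}\ \text{ on }L_1.
$$
These constant jumps give the analytic continuation of $\Phi^k$, again by Morera's theorem. A small
counterclockwise circle around $N$ crosses $\Lambda$ upwards and $L_0\setminus\Lambda$ downwards. A
large clockwise circle crosses $L_1$ upwards and $\Lambda$ downwards. This yields (\ref{eq:mon0})
and (\ref{eq:mon1}). Along the same two circles $E$ is multiplied by $p^{\sigma_3}$ and
$q^{\sigma_3}$.

\medskip
{\bf 4. The two new singular points.} Since $p^2\ne1$, there is a lower unipotent matrix $C$ with
$S_0p^{\sigma_3}=Cp^{\sigma_3}C^{-1}$. Then $\Phi^0CE^{-1}$ is single-valued near $N$. In $\Omega^k$
it equals $XY^k\cdot EC_kE^{-1}$, where $C_0=C$ and $C_1=S_0^{-1}C$ are lower unipotent. The
off-diagonal entry of $EC_kE^{-1}$ is a constant multiple of $w\lambda_5^\theta$, which tends to $0$
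as $x\to N$. By $(*)$, $\Phi^0CE^{-1}$ is holomorphic at $N$.

Likewise $U$ exists since $q^2\ne1$, and $\Phi^1UE^{-1}$ is single-valued near $\infty$. In
$\Omega^k$ it equals $XY^k\cdot EU_kE^{-1}$, where $U_1=U$ and $U_0=p^{-\sigma_3}Up^{\sigma_3}$. The
off-diagonal entry is now a multiple of $w^{-1}\lambda_5^{-\theta}$, which tends to $0$ as
$x\to\infty$ once ${\rm Re}(N+\theta)>0$. By $(*)$, $\Phi^1UE^{-1}=I+\Oh(1/x)$. This is Item~4.

It follows that $\det F=\det\Phi^k$ is entire and tends to $1$, so $\det F=1$. The matrix
$(d\Phi^k/dx)(\Phi^k)^{-1}$ is single-valued and independent of $k$. The local forms at $\nu t_5$
and $N$ show that it has only simple poles, with the residues described in Item~2. At infinity it
equals $-\frac{N+\theta}{2x}\sigma_3+\Oh(x^{-2})$. Liouville's theorem gives (\ref{eq:fuchs}).
\end{proof}

\medskip
From Equations~(\ref{eq:F}) and (\ref{eq:fuchs}) we get
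\begin{equation}\label{eq:B}
B_\nu=A_{\nu5}+\Oh(\eps),\qquad B=-\frac N2\sigma_3-J+\Oh(\eps).
\end{equation}
So $-2\eps B=\sigma_3+\Oh(\eps)$, and this matrix has eigenvalues $\pm1$. Hence
\begin{equation}\label{eq:W}
B=-\frac N2W\sigma_3W^{-1},\qquad W=I+\Oh(\eps),
\end{equation}
where $W\in\SL$ is fixed by $W_{11}=1$ and is holomorphic in $t_5$.

\section{The First Limit}\label{sec:first}
Here $\mu_6$, $\Theta_{06}$, and $\Theta_{t6}$ are fixed, while
\begin{equation}\label{eq:I-set}
\Theta_{16}=\Theta_6-2n=-\frac1\eps,\qquad\Theta_{\infty6}=\theta+\frac1\eps,\qquad t_6=\eps t_5,
\end{equation}
with $t_5\ne0$ and $|\arg t_5|<\pi$. We denote the entries of $M_{16}$ by $m_{ij}$.

\begin{theorem}\label{th:first}
Suppose that $m_{21}\ne0$. For any $h\in\mathbb C\setminus\{0\}$ put
\begin{equation}\label{eq:I-K}
K=\big(he^{\pi i\Theta_6/2}\big)^{\sigma_3}\begin{pmatrix}1&(p-m_{11})/m_{21}\\0&1\end{pmatrix}.
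\end{equation}
Set $\Theta_{05}=\Theta_{06}$, $\Theta_{15}=-\Theta_{t6}$, and define $\tilde\mu_5$ by
\begin{equation}\label{eq:I-mu}
\tilde M_{05}=KM_{06}K^{-1},\quad\tilde M_{15}=KM_{t6}K^{-1},\quad
\tilde M_{\infty5}=KM_{\infty6}M_{16}K^{-1}.
\end{equation}
Suppose that the inverse problem for $(\tilde\mu_5,t_5)$ is solvable.

Then the inverse problem for $\mu_6$ with Parameters~{\rm(\ref{eq:I-set})} is solvable for all large
$n$. With
\begin{equation}\label{eq:I-s}
s_{16}=\eps h(\eps t_5)^{\theta/2},\qquad\text{so that}\quad\frac d{dt_5}\ln s_{16}=\frac\theta{2t_5},
\end{equation}
its solution satisfies
\begin{equation}\label{eq:I-A}
R_{16}^{-1}A_{06}R_{16}=A_{05}+\Oh(\eps),\qquad R_{16}^{-1}A_{t6}R_{16}=A_{15}+\Oh(\eps).
\end{equation}
In terms of $u_5$, $y_5$, $z_5$, and whenever the right-hand sides are defined,
\begin{align}
z_{06}&=z_5+\Oh(\eps),&
u_{06}s_{16}^2&=\eps^2u_5\frac{z_5+\Theta_{05}}{z_5}+\Oh(\eps^3),\label{eq:I-0}\\
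z_{t6}&=-\zeta_-+\Oh(\eps),&
u_{t6}s_{16}^2&=\eps^2u_5y_5+\Oh(\eps^3),\label{eq:I-t}\\
z_{16}&=-\eps a_5b_5+\Oh(\eps^2),&
u_{16}s_{16}^2&=\eps\frac{u_5}{a_5}+\Oh(\eps^2).\label{eq:I-1}
\end{align}
\end{theorem}

\begin{remark}{\rm
These are the expansions of Theorem~5.1 of \cite{K}, where $h$ is written as $f_0d_0$; see the
Appendix. Conditions~2--4 of that theorem are not needed. They restrict ${\rm tr}\,M_{\infty6}M_{16}$,
assume that the inverse problems for $P_6$ are solvable, and exclude classical solutions.
}\end{remark}

\begin{remark}{\rm
If $\mu_6$ comes from a solution of the Schlesinger system with $n=0$, then all intermediate
Schlesinger transformations exist too, as meromorphic functions of $t_6$. Indeed, the elementary
step divides only by the second component of an eigenvector of $A_{16}$ \cite{JM}, so it is defined
when $(A_{16})_{21}\ne0$. If $(A_{16})_{21}\equiv0$, the Schlesinger equation
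$(t_6-1)\,dA_{16}/dt_6=[A_{t6},A_{16}]$ gives $(A_{t6})_{21}\equiv0$. Then
Equation~(\ref{eq:lin6}) and $\Psi_6$ are upper triangular. This contradicts $m_{21}\ne0$, a
condition which every step preserves.
}\end{remark}

\begin{proof}
The matrix $KM_{16}K^{-1}$ has $(1,1)$ entry $p$ and a nonzero $(2,1)$ entry. Its trace is
$p+p^{-1}$ and its determinant is $1$, so it is lower triangular. Also $M_{\infty6}=q^{\sigma_3}$.
Hence
\begin{equation}\label{eq:I-tri}
KM_{16}K^{-1}=p^{\sigma_3}S_0,\qquad KM_{\infty6}K^{-1}=S_1q^{\sigma_3},
\end{equation}
with a lower unipotent $S_0$ and an upper unipotent $S_1$. By (\ref{eq:cyc5}) and (\ref{eq:I-mu})
these are the Stokes matrices of $\tilde\mu_5$.

Apply Theorem~\ref{th:split} and put $\lambda_6=\eps x$. The points $x=0,t_5,N,\infty$ become
$\lambda_6=0,t_6,1,\infty$. By (\ref{eq:mon1}), (\ref{eq:I-mu}), and (\ref{eq:I-tri}), the function
$\Phi^1K$ has monodromy $\mu_6$. By Item~2 it has the required formal monodromies.

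It remains to normalize it. The matrix $U^{-1}K$ commutes with $q^{\sigma_3}$, so
$K=U(he^{\pi i\Theta_6/2})^{\sigma_3}$. In $\Omega^1$ we have $1-\eps x=e^{-\pi i}(\lambda_6-1)$ and
$\lambda_5=\lambda_6/t_6$. Since $e^{\pi i(N+\Theta_6)/2}=(-1)^n$, Item~4 shows that the inverse
problem is solved by
$$
\Psi_6=(-1)^nc^{-\sigma_3}\Phi^1K,\qquad c=ht_6^{\theta/2}=s_{16}/\eps.
$$
Thus $(A_{06},A_{t6},A_{16})=c^{-\sigma_3}(B_0,B_1,B)c^{\sigma_3}$, and Choice~(\ref{eq:I-s})
corresponds to $R_{16}=-c^{-\sigma_3}W$. Now (\ref{eq:I-A}) follows from (\ref{eq:B}) and
(\ref{eq:W}).

The $(1,1)$ entries of (\ref{eq:B}) give the formulae for $z_{06}$ and $z_{t6}$, and also
$z_{16}=\Oh(\eps)$. The vectors $(u_5(z_5+\Theta_{05}),z_5)^T$ and $(u_5y_5,1)^T$ are eigenvectors
of $A_{05}$ and $A_{15}$ for $\Theta_{06}/2$ and $\Theta_{t6}/2$. Multiplying them by
$c^{-\sigma_3}F(0)$ and $c^{-\sigma_3}F(t_5)$, we get eigenvectors of $A_{06}$ and $A_{t6}$. This
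completes (\ref{eq:I-0}) and (\ref{eq:I-t}). Finally, (\ref{eq:par6}), (\ref{eq:J}), and
(\ref{eq:B}) give
$$
z_{16}(N-z_{16})=B_{12}B_{21}=-a_5b_5+\Oh(\eps),\qquad
\frac{z_{16}-N}{c^2u_{16}}=B_{21}=-\frac{a_5}{u_5}+\Oh(\eps),
$$
and (\ref{eq:I-1}) follows.
\end{proof}

\section{The Second Limit}\label{sec:second}
Now $\mu_6$, $\Theta_{16}$, and $\Theta_{\infty6}$ are fixed, $t_5>0$, and
\begin{equation}\label{eq:II-set}
\Theta_{t6}=\Theta_6-2n=-\frac1\eps,\qquad\Theta_{06}=\theta+\frac1\eps,\qquad t_6=\eps t_5,\qquad
\lambda_6=\frac1{\lambda_5}.
\end{equation}
Following \cite{K}, put ${\bf T}={\rm tr}\big[(M_{t6}-p)(M_{06}-q^{-1})\big]$, choose $l$ with
$\cos\pi l=\cos\pi\theta-{\bf T}/2$, and set
\begin{equation}\label{eq:ab}
\alpha=\frac{l-\theta}2,\qquad\beta=-\frac{l+\theta}2.
\end{equation}

\begin{theorem}\label{th:second}
Suppose that $(M_{t6}-p^{-1})(M_{06}-q^{-1})\ne0$. Then there is $K\in\SL$, unique up to a left
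diagonal factor, such that
\begin{equation}\label{eq:II-tri}
KM_{t6}K^{-1}=S_0p^{\sigma_3},\qquad KM_{06}K^{-1}=p^{-\sigma_3}S_1e^{\pi i\theta\sigma_3}
\end{equation}
for some $S_0=I+s_0\sigma_-$ and $S_1=I+s_1\sigma_+$. If $\alpha,\beta\notin\mathbb Z$, exactly one
pair $\pm K$ gives
\begin{equation}\label{eq:II-s}
s_0=-\frac{2\pi i}{\Gamma(1-\alpha)\Gamma(1-\beta)},\qquad
s_1=-\frac{2\pi i\,e^{\pi i\theta}}{\Gamma(\alpha)\Gamma(\beta)}.
\end{equation}

For any $K$ satisfying {\rm(\ref{eq:II-tri})}, define $\mu_5$ by $S_0$, $S_1$, and
\begin{equation}\label{eq:II-mu}
\Theta_{05}=\Theta_{\infty6},\quad\Theta_{15}=\Theta_{16},\quad
M_{05}=KM_{\infty6}K^{-1},\quad M_{15}=KM_{16}K^{-1}.
\end{equation}
Suppose that the inverse problem for $(\mu_5,t_5)$ is solvable. Then the inverse problem for $\mu_6$
with Parameters~{\rm(\ref{eq:II-set})} is solvable for all large $n$, and $R_{t6}$ can be chosen so
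that
\begin{gather}
R_{t6}^{-1}\Psi_6=\Big(I+\Oh\big(\eps(1+|\lambda_5|^2)\big)\Big)\Psi_5^0K,\qquad
|\eps t_5^2\lambda_5^2|\le1,\label{eq:II-Psi}\\
R_{t6}^{-1}\frac{\Theta_{\infty6}}2\sigma_3R_{t6}=A_{05}+\Oh(\eps),\qquad
R_{t6}^{-1}A_{16}R_{t6}=A_{15}+\Oh(\eps),\label{eq:II-A}\\
-R_{t6}^{-1}\frac{dR_{t6}}{dt_5}=\frac1{t_5}\Big(\frac\theta2\sigma_3+\sum_\nu A_{\nu5}\Big)+\Oh(\eps).
\label{eq:II-R}
\end{gather}
\end{theorem}

\begin{remark}{\rm
The error in (\ref{eq:II-Psi}) tends to zero when $\eps/\lambda_6^2=o(1)$. This includes the domain
$\eps/\lambda_6^3=o(1)$ of \cite{K}. Conditions~4 and~5 of Theorem~6.1 of \cite{K} are not needed,
and its Condition~2 matters only for Normalization~(\ref{eq:II-s}).
}\end{remark}

\begin{proof}
Equations~(\ref{eq:II-tri}) say that the first column of $K^{-1}$ is an eigenvector of $M_{06}$ for
$q$, and the second is an eigenvector of $M_{t6}$ for $p^{-1}$. These eigenlines are the image of
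$M_{06}-q^{-1}$ and the kernel of $M_{t6}-p^{-1}$. By hypothesis they are distinct, which proves the
first assertion.

Substituting (\ref{eq:II-tri}) into the definition of ${\bf T}$, we find
$$
e^{-\pi i\theta}s_0s_1={\bf T}=-4\sin\pi\alpha\,\sin\pi\beta.
$$
By Euler's reflection formula the numbers (\ref{eq:II-s}) have the same product, and it is nonzero
if $\alpha,\beta\notin\mathbb Z$. The change $K\to d^{\sigma_3}K$ sends $(s_0,s_1)$ to
$(d^{-2}s_0,d^2s_1)$. So exactly one value of $d^2$ gives (\ref{eq:II-s}).

Apply Theorem~\ref{th:split}, now with $x=t_5/\lambda_6$. The points $x=0,t_5,N,\infty$ become
$\lambda_6=\infty,1,t_6,0$, and the lower half-plane becomes the upper one. By (\ref{eq:mon0}),
(\ref{eq:II-tri}), and (\ref{eq:II-mu}), the function $\Phi^0K$ has monodromy $\mu_6$. By Item~2 it
has the required formal monodromies.

The monodromy of $\Psi_5^0K$ at $\lambda_5=0$ is $e^{\pi i\Theta_{05}\sigma_3}$, and
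$\Theta_{05}\notin\mathbb Z$. Hence $\Psi_5^0K\lambda_5^{-\Theta_{05}\sigma_3/2}$, with
$\arg\lambda_5=-\arg\lambda_6$, is holomorphic at $0$. Denote its value there by $H\in\SL$. The
inverse problem is then solved by
$$
\Psi_6=G\Phi^0K,\qquad G=(F(0)H)^{-1}.
$$
Residues are invariant under a change of variable, so
$$
\Big(\frac{\Theta_{\infty6}}2\sigma_3,\ A_{16},\ A_{t6}\Big)=G\,(B_0,B_1,B)\,G^{-1}.
$$
Take $R_{t6}=GW$. Then (\ref{eq:II-Psi}) and (\ref{eq:II-A}) follow from (\ref{eq:F}), (\ref{eq:B}),
and (\ref{eq:W}).

Finally, $R_{t6}^{-1}=ZH$, where $Z=W^{-1}F(0)$ is holomorphic and equals $I+\Oh(\eps)$ in a fixed
disc around $t_5$. Cauchy's estimate gives $dZ/dt_5=\Oh(\eps)$. Equation~(\ref{eq:t5}) at
$\lambda_5=0$ gives $dH/dt_5=JH/t_5$. Therefore
$$
-R_{t6}^{-1}\frac{dR_{t6}}{dt_5}=\frac{d(ZH)}{dt_5}(ZH)^{-1}=\frac J{t_5}+\Oh(\eps),
$$
which is (\ref{eq:II-R}).
\end{proof}

\begin{remark}{\rm
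The proof gives $R_{t6}=H^{-1}+\Oh(\eps)$, that is, $-\eps/s_{t6}=H_{22}+\Oh(\eps)$. The constant
factor in $s_{t6}$, which is left undetermined in \cite{K}, is thereby expressed through
$\Psi_5^0K$.
}\end{remark}

Now replace the term $A_{16}/(\lambda_6-1)$ in Equation~(\ref{eq:lin6}) by
$\sum_{j=1}^mA_{j6}/(\lambda_6-c_j)$, where the $c_j$ are fixed, distinct, and nonzero. The loops
around the $c_j$ and $\infty$ are kept fixed, and those around $0$ and $t_6$ approach the cluster
from above as before. Let Equation~(\ref{eq:lin5}) have residues $A_{05}$ at $0$ and $A_{j5}$ at
$1/c_j$.

\begin{corollary}
Theorem~{\rm\ref{th:second}} holds for these systems, with
$$
\Theta_{j5}=\Theta_{j6},\qquad M_{j5}=KM_{j6}K^{-1},\qquad
R_{t6}^{-1}A_{j6}R_{t6}=A_{j5}+\Oh(\eps),\qquad j=1,\ldots,m,
$$
in place of the corresponding relations for $j=1$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:split} and Equation~(\ref{eq:t5}) hold for any number of poles. The preceding proof
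therefore applies, with $A_{j6}=GF(t_5/c_j)A_{j5}F(t_5/c_j)^{-1}G^{-1}$.
\end{proof}

\appendix
\section{Appendix}
Here we identify Theorem~\ref{th:first} with the statement printed in \cite{K}. There $l$ is
defined by
\begin{equation}\label{eq:A-l}
\cos\pi l=im_{11}\sin\pi(\theta-\Theta_6)+q^{-1}\cos\pi\Theta_6,
\end{equation}
the numbers $\alpha$, $\beta$ are given by (\ref{eq:ab}), and
$d_0^2=m_{21}\Gamma(1-\alpha)\Gamma(1-\beta)/(2\pi i)$. The conjugating matrix, with an arbitrary
$f_0\ne0$, is
$$
K_*=-f_0^{\sigma_3}e^{-\pi i\Theta_6\sigma_3/2}
\begin{pmatrix}1&\dfrac\pi{\Gamma(\alpha)\Gamma(\beta)\sin\pi(\theta-\Theta_6)}\\[2mm]0&1\end{pmatrix}
d_0^{\sigma_3}.
$$

\begin{proposition}\label{prop:A}
With $h=f_0d_0$,
\begin{equation}\label{eq:A-K}
K_*=-\big(he^{-\pi i\Theta_6/2}\big)^{\sigma_3}\begin{pmatrix}1&(p-m_{11})/m_{21}\\0&1\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
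Move $d_0^{\sigma_3}$ to the left. By the reflection formula, the off-diagonal entry of the
unipotent factor becomes
$$
\frac{2i\sin\pi\alpha\,\sin\pi\beta}{m_{21}\sin\pi(\theta-\Theta_6)}
=\frac{i(\cos\pi l-\cos\pi\theta)}{m_{21}\sin\pi(\theta-\Theta_6)}.
$$
At $m_{11}=p$ the right-hand side of (\ref{eq:A-l}) equals $\cos\pi\theta$. Hence
$\cos\pi l-\cos\pi\theta=i(m_{11}-p)\sin\pi(\theta-\Theta_6)$, and (\ref{eq:A-K}) follows.
\end{proof}

\begin{remark}{\rm
As in (\ref{eq:I-tri}), the matrix $K_*M_{\infty6}M_{16}K_*^{-1}$ has the form
$S_1e^{\pi i\theta\sigma_3}S_0$. Its $(1,1)$ entry is $e^{\pi i\theta}+s_0s_1e^{-\pi i\theta}$. By
(\ref{eq:cyc5}), the monodromy of $\Psi_5^0$ at infinity always has $(1,1)$ entry $e^{\pi i\theta}$.
So, unless $s_0s_1=0$, the matrices of Theorem~5.1 of \cite{K} cannot refer to $\Psi_5^0$. They must
refer to a canonical solution of odd index. This is the amendment mentioned in the Prelude.
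}\end{remark}

\begin{remark}{\rm
The printed constants are recovered exactly if, for $t_5>0$, both $\arg\lambda_5$ and
$\arg\lambda_6$ are taken in $(-2\pi,-\pi)$ in the upper half-plane. Then $\Psi_5^1$ is replaced by
$\Psi_5^{-1}=\Psi_5^1e^{\pi i\theta\sigma_3}$, and $\Psi_6$ by $\Psi_6q^{\sigma_3}$. Accordingly
$M_{\nu6}$ becomes $q^{-\sigma_3}M_{\nu6}q^{\sigma_3}$, and Matrix~(\ref{eq:I-K}) becomes
$e^{-\pi i\theta\sigma_3}Kq^{\sigma_3}$. In terms of the new $m_{ij}$ the last matrix is $-K_*$, by
Proposition~\ref{prop:A}. The sign does not affect (\ref{eq:I-mu}), and the residue matrices do not
change. Thus Equations~(\ref{eq:I-s})--(\ref{eq:I-1}) hold with $K_*$ and
$s_{16}=\eps f_0d_0(\eps t_5)^{\theta/2}$, as stated in \cite{K}.
}\end{remark}

\end{document}
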